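# Equality in the restriction formula for complex singularity exponents: a proof by a double cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Guan's theorems on equality in the Demailly–Kollár restriction formula. The multiplier ideal of a plurisubharmonic weight pulls back to a radical ideal under any holomorphic map for which the pulled-back weight is log canonical. Applying this to the double cover $z_j\mapsto z_j^2$ gives the dimension formula, and also flatness. The only analytic inputs are the Ohsawa–Takegoshi theorem and the coherence of multiplier ideals.

## 1. Introduction

Let $\mathcal O_n$ be the ring of holomorphic germs at $0\in\mathbb C^n$, and let $u$ be plurisubharmonic (psh) near $0$. The multiplier ideal sheaf $\mathscr I(u)$ consists of the holomorphic germs $f$ for which $|f|^2e^{-2u}$ is locally integrable. We write $I(u)\subset\mathcal O_n$ for its stalk at $0$, and
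$$c(u)=\sup\{s\ge 0: e^{-2su}\text{ is integrable near }0\}.$$
Unless stated otherwise, analytic sets are germs at $0$, and "integrable" means integrable near $0$.

Let $1\le k\le n$ and $H=\{z_{k+1}=\dots=z_n=0\}$. Demailly and Kollár [DK] proved that $c(u|_H)\le c(u)$. The main results of Guan's paper [G, Theorems 1.3 and 1.4] describe the case of equality.

**Theorem 1 (Guan).** *Suppose that $c(u|_H)=c(u)=c\in(0,\infty)$, and let $A$ be the zero set of $\mathscr I(cu)$. Then*
$$\dim A=n-k+\dim(A\cap H).$$
*Moreover, the following are equivalent.*

1. *$A\cap H$ is smooth.*
2. *There are coordinates $(w_1,\dots,w_k,z_{k+1},\dots,z_n)$ at $0$ and $l\in\{1,\dots,k\}$ such that $A=\{w_1=\dots=w_l=0\}$.*
3. *There are coordinates $(w_1,\dots,w_k,z_{k+1},\dots,z_n)$ at $0$ and $l\in\{1,\dots,k\}$ such that $I(cu)=(w_1,\dots,w_l)$.*

The condition $0<c<\infty$ is implicit in [G], where it is needed to form the weight $cu$.

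### Previous work

The case $k=1$ is due to Blel–Mimouni [BM] and Favre–Jonsson [FJ] for $n=2$, and to Guan–Zhou [GZ2] for all $n$. Rashkovskii [R] gave a short proof of that case using the Demailly–Pham inequality.

For general $k$, the only proof I know is the one in [G]. It also appears in [GZ3], together with a version for jumping numbers that is not considered here. That proof uses:

- the earlier theorem of Guan and Zhou that $\dim A\ge n-k$;
- the strong openness theorem [GZ1];
- a generic slicing theorem for singularity exponents, based on Berndtsson's theorem on the variation of Bergman kernels;
- local parametrization of $A\cap H$ and the coarea formula, to assemble the slices.

Guan and Li [GL] used Theorem 1 to classify the ideals $I(cu)$ when $k=2$. Kim and Kollár [KK] obtained further structural results, such as the seminormality of $A$, using valuation theory and the minimal model program.

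### What is new

Our proof uses none of the four ingredients listed above. The idea is as follows. We show that the pullback of $I(cu)$ under $z_n\mapsto z_n^2$ is a radical ideal (for $k<n$). A component of $A$ lying in $\{z_n=0\}$ would become non-reduced under this pullback, so there is no such component. The same argument then applies to $z_{n-1},\dots,z_{k+1}$ in turn.

The argument gives a stronger statement at no extra cost.

**Theorem 2.** *Under the hypothesis of Theorem 1, the functions $z_n,\dots,z_{k+1}$ form a regular sequence on $\mathcal O_n/I(cu)$, and the ideal $I(cu)+(z_{k+1},\dots,z_n)$ is radical.*

In other words, the projection $A\to\mathbb C^{n-k}$ is flat at $0$, with reduced fibre. For algebraic log canonical pairs, statements of this kind are familiar from the Ambro–Fujino theory of log canonical centres; compare [K]. I have not seen Theorem 2 stated for general psh weights.

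Several ideas are borrowed. The auxiliary weight $v$ and inequality (1) below come from [GZ2], which adapts Demailly's equisingular approximation. The case $\pi=\mathrm{id}$ of our lemma corresponds to [G, Corollary 2.10] and [D2]. The case where $\pi$ is the inclusion of $H$ is implicit in [G, §3.2], and our final step follows that section. The new points are to prove the lemma for *ramified* maps and to read off the dimension formula from it by a parity argument. All the borrowed arguments are given in full.

## 2. Standard facts

We use textbook local analytic geometry [D1, Chapter II]: the Noetherian property of $\mathcal O_n$, Krull's intersection theorem, the Nullstellensatz and basic dimension theory. We also use that an increasing sequence of coherent ideal sheaves is stationary on compact sets, and that $\mathscr I(u)$ is coherent [N].

For a holomorphic germ $\pi:(\mathbb C^m,0)\to(\mathbb C^n,0)$ and an ideal $J\subset\mathcal O_n$, let $\pi^*J\subset \mathcal O_m$ be the ideal generated by the $g\circ\pi$ with $g\in J$. We need two well-known facts about a psh germ $\varphi$.

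**Restriction** [DEL]. *We have $I(\varphi\circ\pi)\subset\pi^*I(\varphi)$. In particular, $c(\varphi\circ\pi)\le c(\varphi)$.*

**Openness** [B]. *If $e^{-2\varphi}$ is integrable, then so is $e^{-2s\varphi}$ for some $s>1$.*

The appendix derives each of them from the Ohsawa–Takegoshi theorem in a few lines. Openness is used only in Step 1 of §4, to match our ideal with the one in the statement. It is needed already to know that $0\in A$.

## 3. The lemma

Psh functions are locally bounded above, so $I(su)$ increases as $s$ decreases. Put
$$I_+(u)=\bigcup_{s>1}I(su)\subset I(u).$$

**Lemma.** *Let $u$ be psh near $0\in\mathbb C^n$, and let $J=I_+(u)$. If $\pi:(\mathbb C^m,0)\to(\mathbb C^n,0)$ is holomorphic and $c(u\circ\pi)\ge1$, then $\pi^*J$ is a radical ideal.*

*Proof.* Let $g=(g_1,\dots,g_p)$ generate $J$. Choose $\delta\in(0,1)$ such that $|g|^2e^{-2(1+2\delta)u}$ is integrable. Suppose that $f^N\in\pi^*J$ with $N\ge 1$, and set
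$$v=\max\{u,\ \delta^{-1}\log|g|\},\qquad \varepsilon=\frac{\delta}{2N},\qquad s=1+\varepsilon .$$
The function $v$ is psh. Wherever $v\neq u$ we have $|g|e^{-\delta u}>1$. Hence
$$e^{-2su}\le e^{-2sv}+|g|^2e^{-2(s+\delta)u}.\tag{1}$$
The last term is integrable, because $s+\delta\le 1+2\delta$. Therefore $I(sv)\subset I(su)\subset J$.

Next, $|f|^N\le C|g\circ\pi|\le Ce^{\delta\, v\circ\pi}$ near $0$, so $|f|^2\le C'e^{4\varepsilon\, v\circ\pi}$. It follows that
$$|f|^2e^{-2s\,v\circ\pi}\le C'e^{-2(1-\varepsilon)\,v\circ\pi}\le C'e^{-2(1-\varepsilon)\,u\circ\pi}.\tag{2}$$
The right side is integrable, because $c(u\circ\pi)\ge1$. By Restriction,
$$f\in I(s\,v\circ\pi)\subset\pi^*I(sv)\subset\pi^*J.\qquad\square$$

## 4. Proof of Theorems 1 and 2

Replacing $u$ by $cu$, we may assume that $c(u)=c(u|_H)=1$. Then $J=I_+(u)$ is a proper ideal.

**Step 1: $V(J)=A$ and $J=I(u)$.** The coherent sheaves $\mathscr I((1+1/\nu)u)$, $\nu=1,2,\dots$, increase, so they are stationary on a neighbourhood of $0$. The limit sheaf has stalk $J$ at $0$, and by Openness its zero set is $A$. Thus $V(J)=A$.

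Every element of $I(u)$ vanishes on $A$, so $J\subset I(u)\subset\sqrt J$. The Lemma with $\pi=\mathrm{id}$ gives $\sqrt J=J$.

**Step 2: the double cover.** For $k\le j\le n$, let $\iota_j:\mathbb C^j\to\mathbb C^n$ be the inclusion of $\{z_{j+1}=\dots=z_n=0\}$, and put $J_j=\iota_j^*J$. Then
$$\mathcal O_j/J_j=\mathcal O_n/\big(J+(z_{j+1},\dots,z_n)\big),\qquad V(J_n)=A,\qquad V(J_k)=A\cap H.$$
The Lemma with $\pi=\iota_k$ shows that $J_k$ is radical.

Now let $k<j\le n$. We claim that *$z_j$ is not a zero divisor on $\mathcal O_j/J_j$.* Define
$$\sigma(z_1,\dots,z_j)=(z_1,\dots,z_{j-1},z_j^2).$$
The restriction of $u\circ\iota_j\circ\sigma$ to $\mathbb C^k\times\{0\}$ is $u|_H$. Hence $c(u\circ\iota_j\circ\sigma)\ge1$ by Restriction, and the Lemma shows that $\sigma^*J_j$ is radical.

Suppose that $z_jf\in J_j$. Then $z_j^2\,(f\circ\sigma)\in\sigma^*J_j$, so the square of $z_j\,(f\circ\sigma)$ lies in $\sigma^*J_j$. Since this ideal is radical,
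$$z_j\,(f\circ\sigma)=\sum_i a_i\,(h_i\circ\sigma)\qquad\text{for some }a_i\in\mathcal O_j,\ h_i\in J_j .$$
The part of $a_i$ that is odd in $z_j$ has the form $z_j\,(b_i\circ\sigma)$ with $b_i\in\mathcal O_j$. Taking odd parts of both sides and dividing by $z_j$ gives $f=\sum_i b_ih_i\in J_j$. This proves the claim, and with it Theorem 2.

By the claim, $z_j$ vanishes identically on no irreducible component of $V(J_j)$. Hence $\dim V(J_{j-1})=\dim V(J_j)-1$. Summing over $j=k+1,\dots,n$ gives
$$\dim A=n-k+\dim (A\cap H).$$

**Step 3: the three conditions.** The implications $3\Rightarrow2\Rightarrow1$ are immediate. Assume that $A\cap H$ is smooth, and put
$$l=k-\dim(A\cap H)=n-\dim A .$$
Clearly $l\le k$. Restriction, applied to constant maps, shows that $e^{-2u}$ is integrable near every point where $u$ is finite. So $A$ lies in the null set $\{u=-\infty\}$, and $l\ge1$.

Choose coordinates $f_1,\dots,f_k$ on $H$, centred at $0$, with $A\cap H=\{f_1=\dots=f_l=0\}$. Since $J_k$ is radical, it contains $f_1,\dots,f_l$. Since $J_k$ is the image of $J$ under the surjection $\mathcal O_n\to\mathcal O_k$, we can extend each $f_i$ to some $w_i\in\mathcal O_n$ in such a way that $w_1,\dots,w_l\in J$. Then $(w_1,\dots,w_k,z_{k+1},\dots,z_n)$ is a coordinate system.

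The smooth germ $W=\{w_1=\dots=w_l=0\}$ contains $A$ and has the same dimension $n-l$. Hence $A=W$. Every element of $J$ therefore vanishes on $W$, and so
$$I(u)=J=(w_1,\dots,w_l).$$
This is condition 3, and Theorem 1 is proved. $\square$

## Appendix. Proofs of the two standard facts

Nothing in this appendix is new. It is included to show that the facts quoted in §2 need only the following theorem.

**Theorem (Ohsawa–Takegoshi [OT]).** *Let $D\subset\mathbb C^n$ be a bounded pseudoconvex domain. There is a constant $C_D$ with the following property. Let $\varphi$ be psh on $D$, let $L$ be a complex affine subspace, and let $f$ be holomorphic on $L\cap D$ with $\int_{L\cap D}|f|^2e^{-2\varphi}<\infty$. Then $f$ extends to a holomorphic function $F$ on $D$ with*
$$\int_D|F|^2e^{-2\varphi}\le C_D\int_{L\cap D}|f|^2e^{-2\varphi}.$$

Integration over a point means evaluation.

**Proof of Restriction** (cf. [DEL]). Let $f\in I(\varphi\circ\pi)$. The change of coordinates $(x,y)\mapsto(x,y-\pi(x))$ turns the graph of $\pi$ into a linear subspace. Extension from the graph gives a holomorphic function $F(x,y)$ such that $F(x,\pi(x))=f(x)$ and $|F|^2e^{-2\varphi(y)}$ is integrable on a small polydisc centred at $0$.

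Write $F=\sum_\alpha x^\alpha F_\alpha(y)$. The monomials $x^\alpha$ are orthogonal on polydiscs, so every $F_\alpha$ lies in $I(\varphi)$. Hence $f\in\pi^*I(\varphi)+\mathfrak m^N$ for all $N$, where $\mathfrak m$ is the maximal ideal of $\mathcal O_m$. Krull's theorem gives $f\in\pi^*I(\varphi)$. The inequality $c(\varphi\circ\pi)\le c(\varphi)$ follows, because the pullback of a proper ideal is proper. $\square$

**Proof of Openness** (by the method of [GZ1]). We use induction on $n$, the case $n=0$ being trivial. Let $\Delta_r$ be the disc of radius $r$ about $0$. After rescaling and subtracting a constant, we may assume that $\varphi\le0$ on $\Delta_2^n$ and that $e^{-2\varphi}$ is integrable there. Then
$$\Phi(a)=\int_{\Delta_2^{n-1}}e^{-2\varphi(\cdot,a)}$$
is integrable on $\Delta_2$. Suppose that there is no $s>1$ for which $e^{-2s\varphi}$ is integrable near $0$.

Fix $a$ with $0<|a|<\frac12$ and $\Phi(a)<\infty$. Apply the induction hypothesis to $\varphi(\cdot,a)$ at each point of the closed unit polydisc. By compactness and dominated convergence, there is $s>1$ with
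$$\int_{\Delta_1^{n-1}}e^{-2s\varphi(\cdot,a)}\le2\Phi(a).$$
Extend the function $1$ from $\{z_n=a\}$ to a holomorphic function $F$ on $\Delta_1^n$ with
$$\int_{\Delta_1^n}|F|^2\le\int_{\Delta_1^n}|F|^2e^{-2s\varphi}\le C\,\Phi(a).$$
Since $e^{-2s\varphi}$ is not integrable near $0$, we have $F(0)=0$. The mean value inequality and the Schwarz lemma now give
$$1=|F(0,a)|^2\le C'|a|^2\,\Phi(a),$$
where $C'$ depends only on $n$. Thus $\Phi(a)\ge 1/(C'|a|^2)$ whenever $0<|a|<\frac12$. This contradicts the integrability of $\Phi$. $\square$
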